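\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\wr}{\,\mathsf{wr}\,}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathcal C}
\newcommand{\Sym}{\mathsf{Sym}\,}
\newcommand{\sy}[1]{\mathsf S_{#1}}
\newcommand{\alt}[1]{\mathsf A_{#1}}
\newcommand{\mat}[1]{\mathsf M_{#1}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\GU}{\mathsf{GU}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\PSL}{\mathsf{PSL}}
\newcommand{\PSU}{\mathsf{PSU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\PSp}{\mathsf{PSp}}
\newcommand{\Or}{\mathsf O}
\newcommand{\POm}{\mathsf P\Omega}
\newcommand{\cent}[2]{\mathsf C_{#1}(#2)}
\newcommand{\norm}[2]{\mathsf N_{#1}(#2)}

\begin{document}

\title[Transitive simple groups in product action]{Transitive simple groups in
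product action, without the classification of factorisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baddeley, Praeger and Schneider determined the simple groups that can be
transitive subgroups of a finite wreath product in product action, and showed
that their normalisers are almost simple. We give a short proof that uses no
classification of factorisations of simple groups and computes no normalisers.
The factorisation is traded for a divisibility condition on a single subgroup,
and the claim about normalisers is read off from the fixed points of elements
of prime order.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Baddeley, Praeger and Schneider \cite[Theorem~1.1]{bps} says that
only two individual simple groups and two infinite families can act
transitively inside a wreath product in product action. The purpose of this
paper is to give a simpler proof. The product action is recalled in
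Section~\ref{sec2}.

\begin{theorem}\label{main}
Suppose that $\Omega$ is finite, that $W\leq\Sym\Omega$ is permutationally
isomorphic to $\Sym\Gamma\wr\sy\ell$ in product action, and that $T$ is a simple
subgroup of $W$. If $T$ is transitive, then $W=\sy n\wr\sy2$ and $|\Omega|=n^2$
with $T$ and $n$ as in Table~$\ref{maintable}$, and $\norm{\Sym\Omega}T$ is
almost simple.
\end{theorem}

\begin{table}[ht]
$$
\begin{array}{|c|c|c|}
\hline
 & T & n\\
\hline\hline
1 & \alt6 & 6\\ \hline
2 & \mat{12} & 12\\ \hline
3 & \POm_8^+(q) & q^3(q^4-1)/(2,q-1)\\ \hline
4 & \Sp_4(q),\ q\geq4\mbox{ even} & q^2(q^2-1)/2\\ \hline
\end{array}
$$
\caption{The groups in Theorem~\ref{main}}\label{maintable}
\end{table}

Rows 3 and 4 correct two slips in the arXiv version of \cite{bps}, where $n$ is
printed as $(4,q^4-1)q^3(q^4-1)/2$ and $q^2(q^2-1)$. The number $n$ has to be the
index of the subgroup $\Omega_7(q)$, respectively $\Sp_2(q^2).2$, named in
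\cite[Theorem~6.1]{bps}, and Table~\ref{maintable} gives these indices. For
example, $n$ is $120$, and not $60$, for $\Omega_8^+(2)$.

The proof in \cite{bps} translates the hypothesis into a factorisation of $T$
and then needs three things. Two are the classifications of full factorisations
and of strong multiple factorisations \cite{bp}, both derived from the list of
all maximal factorisations in \cite{lps90}. The third is the normaliser of a
point stabiliser in each row, which for $\Sp_4(q)$ takes a long calculation with
Singer cycles, norms and traces. We keep the translation and dispense with all
three.

If $T=AB$ and $|A|=|B|$, then $|T|$ divides $|A|^2$. This condition involves
only one subgroup, it passes to overgroups, and it can be refuted by exhibiting
one prime. In a group of Lie type, the characteristic or a primitive prime
divisor nearly always refutes it (Section~\ref{sec3}). The maximal subgroups that
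survive are familiar enough to be paired off by hand (Section~\ref{sec4}). After
that, $\ell=2$ is little more than a divisibility check. For the normaliser it
suffices to show that a point stabiliser fixes only one point, and this needs
just the order of the stabiliser, not its structure (Section~\ref{sec5}). A reader
who is content to quote the full factorisations from \cite{bp}, as is done in
\cite{bps}, may take Proposition~\ref{fact} from there. The whole proof then
consists of Sections~\ref{sec2} and~\ref{sec5}.

The second form of the result, \cite[Theorem~1.2]{bps}, follows at once.

\begin{theorem}\label{second}
Let $W$ be as in Theorem~$\ref{main}$, and let $G\leq W$ have a transitive simple
normal subgroup $T$. Then $T$ and $W$ are as in Theorem~$\ref{main}$, and $G$ is
almost simple and quasiprimitive.
\end{theorem}

Our proof still depends on the classification of finite simple groups and on
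standard information about their maximal subgroups. The main quoted result is
Theorem~\ref{large}, which bounds the orders of maximal subgroups. It is taken
from Alavi and Burness \cite{ab} and goes back to Liebeck \cite{l} and Liebeck and
Saxl \cite{ls}. It is a deep result, but it says nothing about factorisations or
divisibility.

Several ideas are borrowed. Lemma~\ref{reduce} and its proof are the simple case
of \cite[Proposition~2.1 and Lemma~2.2]{bps}; see \cite{ps} for the general
theory. Testing subgroups against primitive prime divisors is the method of
\cite{lps90} and \cite{gpps}, and the use of Jordan's theorem for alternating
groups is classical. The closest relative of Section~\ref{sec3} is the list, due
to Liebeck, Praeger and Saxl \cite[Corollary~5]{lps00}, of the subgroups of a
simple group whose order involves every prime divisor of the group order. We do
not use that list. Our condition also controls the Sylow subgroups in the
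defining characteristic, and this is what keeps the direct argument short.

Notation for classical groups and their subgroups follows \cite{kl}, where the
order formulae that we use can also be found. A \emph{point} of a vector space is
a $1$-dimensional subspace. For a prime $s$, the $s$-part of an integer $k$ is
written $k_s$. Throughout, $q$ is a power of the prime $p$.

\section{Wreath products and factorisations}\label{sec2}

Let $\ell\geq2$. In the product action of $\Sym\Gamma\wr\sy\ell$ on $\Gamma^\ell$,
the base group $(\Sym\Gamma)^\ell$ acts coordinatewise and $\sy\ell$ permutes the
coordinates.

\begin{lemma}\label{reduce}
Let $T$ be a simple subgroup of $\Sym\Gamma\wr\sy\ell$ that is transitive on
$\Gamma^\ell$, and set $n=|\Gamma|$. Then $T$ lies in the base group. If $K_i$ is
the stabiliser in $T$ of the $i$-th coordinate of a fixed $\omega\in\Gamma^\ell$,
then $|T:K_i|=n>1$, and $T=K_iK_j$ whenever $i\neq j$.
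\end{lemma}
\begin{proof}
As $T\neq1$, we have $n>1$. If $s$ is a prime divisor of $n$, then $s^\ell$
divides $|T|$ but not $\ell!$. Hence the projection $T\to\sy\ell$ is not
injective, and so it is trivial. Thus $T$ acts on each coordinate, and it is
transitive on the pairs formed by the $i$-th and $j$-th coordinates. In
particular $K_j$ is transitive on the $i$-th coordinate, that is, $T=K_iK_j$.
\end{proof}

\begin{lemma}\label{position}
Let $G=AB$, and suppose that $A$ fixes an element $\alpha$ of a $G$-set and $B$
fixes an element $\beta$ of a $G$-set. Then $G$ is transitive on
$\alpha^G\times\beta^G$. In particular, if $A$ and $B$ are proper subgroups then
they are not conjugate.
\end{lemma}
\begin{proof}
Every orbit contains a pair $(\alpha^g,\beta)$, and if $g=ab$ with $a\in A$ and
$b\in B$, then this pair is $(\alpha,\beta)^b$. If $A$ and $B$ were conjugate, we
could take $\alpha$ and $\beta$ in the coset space of $A$. But the square of that
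space has the diagonal as a proper invariant subset.
\end{proof}

We shall also need primitive prime divisors. If $e\geq3$ and $(q,e)\neq(2,6)$,
then by Zsigmondy's theorem \cite{z} there is a prime modulo which $q$ has order
$e$. We fix one and call it $r_e$. Thus $r_e\equiv1\pmod e$, and $r_e$ divides
$q^j-1$ if and only if $e$ divides $j$. If $e$ is odd, then $r_e\equiv1\pmod{2e}$
and $r_e$ divides no number $q^j+1$. If $e$ is even and $q$ is a square, then
$q^{1/2}$ has order $2e$ modulo $r_e$.

Let $x$ be a linear transformation of order $r_e$ of an $\F_q$-space $V$. Then
$V=[V,x]\oplus\cent Vx$, and each irreducible summand of $[V,x]$ has dimension
$e$. The sum is orthogonal if $x$ preserves a non-degenerate form. If the form is
quadratic and $\dim[V,x]=e$ is even, then $[V,x]$ has minus type, because $r_e$
does not divide $|\Or_e^+(q)|$. Elements of order $r_e$ in a simple classical
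group are identified with their preimages of the same order.

\section{Ample subgroups of finite simple groups}\label{sec3}

Call a proper subgroup $M$ of $T$ \emph{ample} if $|T|$ divides $|M|^2$, or,
equivalently, if $|T:M|^2$ divides $|T|$. A proper subgroup containing an ample
subgroup is ample. We say that a prime $s$ \emph{excludes} $M$ if
$|M|_s^2<|T|_s$. This happens, in particular, if $s$ divides $|T|$ but not $|M|$.

\begin{lemma}\label{small}
Let $T$ be a sporadic group, ${}^2\mathsf F_4(2)'$, $\Sp_6(2)$ or $\Omega_8^+(2)$,
and let $M$ be an ample maximal subgroup of $T$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $(T,M)$ is $(\mat{11},\PSL_2(11))$, $(\mat{24},\mat{23})$ or
$(\Sp_6(2),\sy8)$, and $M$ is unique up to conjugacy.
\item[(ii)] $T=\mat{12}$ and $M$ lies in one of two classes of subgroups
$\mat{11}$.
\item[(iii)] $T=\Omega_8^+(2)$, and $M$ is $\alt9$ or $\Sp_6(2)$. In the latter
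case some automorphism of $T$ maps $M$ to the stabiliser of a non-singular point.
\end{enumerate}
\end{lemma}
\begin{proof}
The maximal subgroups are listed in \cite{atlas,w}; for the Monster, those with
$|M|^3\geq|T|$ are listed in \cite[Theorem~3]{ab}. Apart from the subgroups in the
statement, those whose order involves every prime divisor of $|T|$ are as
follows: $\PSL_2(11)<\mat{12}$ and $\PSL_2(25)<{}^2\mathsf F_4(2)'$, excluded
by~$2$; $2^6{:}\alt8<\Omega_8^+(2)$, excluded by~$3$; and
$\mat{22}<\mathsf{HS},\mathsf{McL}$ and $\mat{23}<\mathsf{Co}_2,\mathsf{Co}_3$,
excluded by~$5$.
\end{proof}

For the rest of this section, $T$ is a simple group of Lie type over $\F_q$ that
is not isomorphic to an alternating group or to a group in Lemma~\ref{small}. If
$T$ is classical, then $V$ is its natural module and $d=\dim V$. As usual,
$d\geq3$ for unitary groups, $d\geq4$ for symplectic groups, and $d\geq7$ for
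orthogonal groups, with $q$ odd if $T$ is orthogonal of odd dimension. The groups
$\mathsf G_2(2)'$ and ${}^2\mathsf G_2(3)'$ count as classical, and $\PSU_4(2)$ is
regarded as $\PSp_4(3)$.

The next theorem combines Aschbacher's theorem \cite{asch} with
\cite[Theorems~4 and~5]{ab}. The latter list the maximal subgroups with
$|M|^3\geq|T|$, and we have dropped entries for which $|M|^2<|T|$.
Table~\ref{stable} can also be read from \cite[Theorem~1]{bw}. A type in
Table~\ref{etable} gives the order of $M$ up to powers of $2$ and $3$. The last
column of each table is for use in the proof below.

\begin{theorem}\label{large}
Let $M$ be a maximal subgroup of $T$ with $|M|^2\geq|T|$.
\begin{enumerate}
\item[(i)] If $T$ is exceptional, then $M$ is parabolic or has a type listed in
Table~$\ref{etable}$.
\item[(ii)] If $T$ is classical and $d\geq3$, then $M$ belongs to one of the
geometric classes $\C_1,\ldots,\C_8$ of \cite[Chapter~4]{kl}, or appears in
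Table~$\ref{stable}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\small
$$
\begin{array}{|c|l|c|}
\hline
T & \mbox{type of }M & e\\
\hline\hline
E_8(q) & A_1(q)E_7(q),\ E_8(q^{1/2}) & 30\\ \hline
E_7(q) & (q-1)E_6(q),\ (q+1)\,{}^2E_6(q)^*,\ A_1(q)D_6(q),\ E_7(q^{1/2}) & 18,\ 14^*\\ \hline
E_6(q) & F_4(q)^*,\ E_6(q^{1/2}),\ {}^2E_6(q^{1/2}) & 12,\ 9^*\\ \hline
{}^2E_6(q) & F_4(q),\ (q+1)\,{}^2D_5(q),\ \mathsf{Fi}_{22}\ (q=2) & 18\\ \hline
F_4(q) & B_4(q),\ C_4(q),\ D_4(q),\ {}^3D_4(q)^*,\ {}^2F_4(q)^*,\ F_4(q^{1/2}) & 12,\ 8^*\\ \hline
G_2(q) & A_2(q),\ {}^2A_2(q)^*,\ {}^2G_2(q)^*,\ G_2(q^{1/2}),\ \mathsf J_2\ (q=4) & 6,\ 3^*\\ \hline
{}^3D_4(q) & G_2(q),\ {}^3D_4(q^{1/2}) & 12\\ \hline
{}^2F_4(q) & \mbox{none} & 12\\ \hline
{}^2G_2(q) & \mbox{none} & 6\\ \hline
{}^2B_2(q) & \mbox{none} & 4\\ \hline
\end{array}
$$
\caption{Non-parabolic subgroups in Theorem~\ref{large}(i)}\label{etable}
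\end{table}

\begin{table}[ht]
\small
$$
\begin{array}{|c|c|c|}
\hline
T & M & \mbox{excluded by}\\
\hline\hline
\PSL_3(4) & \alt6 & 7\\ \hline
\PSU_3(3) & \PSL_2(7) & 3\\ \hline
\PSU_3(5) & \alt7,\ \mat{10} & 5\\ \hline
\PSU_4(3) & \alt7,\ \PSL_3(4) & 3\\ \hline
\PSU_6(2) & \mat{22};\ \PSU_4(3).2 & 3;\ 11\\ \hline
\Omega_7(3) & \Sp_6(2),\ \sy9 & 13\\ \hline
\POm_8^+(3) & \Omega_8^+(2) & 13\\ \hline
\Sp_8(2) & \sy{10} & 17\\ \hline
\Omega_{10}^-(2) & \alt{12} & 17\\ \hline
\Sp_6(q)\ (q\mbox{ even}),\ \Omega_7(q)\ (q\mbox{ odd}) & \mathsf G_2(q) & r_4\\ \hline
\POm_8^+(q) & \Omega_7(q),\mbox{ irreducible} & \\ \hline
\end{array}
$$
\caption{Non-geometric subgroups in Theorem~\ref{large}(ii)}\label{stable}
\end{table}

\begin{proposition}\label{ample}
If $M$ is an ample maximal subgroup of $T$, then one of the following holds.
\begin{enumerate}
\item[(i)] $T=\PSL_d(q)$ with $d\geq3$, and $M$ is reducible.
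\item[(ii)] $T=\PSp_4(q)$ and $M=\PSp_2(q^2).2$ is a field extension subgroup.
\item[(iii)] $T=\Sp_{2m}(q)$ with $q$ even, or $T=\Omega_{2m+1}(q)$ with $q$ odd,
and $M$ is the stabiliser of a quadratic form, respectively of a non-degenerate
hyperplane, of type $\Or_{2m}^-(q)$.
\item[(iv)] $T=\POm_{2m}^+(q)$, and $M$ is the stabiliser of a non-singular point
or, if $m=4$, its image under an automorphism of $T$.
\end{enumerate}
\end{proposition}
\begin{proof}
As $|M|^2\geq|T|$, Theorem~\ref{large} applies.

\emph{Exceptional groups.} For each $e$ in Table~\ref{etable}, the prime $r_e$
divides $|T|$ and is at least $5$. By the order formulae, the unstarred exponent
gives a prime that divides the order of no parabolic subgroup and of no unstarred
subgroup. The starred exponent does the same for the starred subgroups.

\emph{The groups $\PSL_2(q)$.} Here $q\geq7$ and $q\neq9$. By Dickson's theorem
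\cite[II.8.27]{h}, $M$ has index $q+1$ or $q(q\pm1)/2$, or is a subfield subgroup,
or is $\alt4$, $\sy4$ or $\alt5$. The squares of these indices do not divide
$|T|$. A subfield subgroup of odd degree is excluded by $p$, and one of degree $2$
by any odd prime divisor of $q+1$, which exists since $q$ is then a square. In the
last case $|T|$ divides $24^2$ or $60^2$, which forces $q\in\{4,5,9\}$.

\emph{The other classical groups.} The last row of Table~\ref{stable} comes under
(iv), by \cite[Proposition~2.2.4]{k}, and the other rows are excluded as shown. So
$M$ is geometric. Let $\F_Q$ be the field of $V$, so that $Q=q^2$ if $T$ is unitary
and $Q=q$ otherwise. Set
$$
e=\begin{cases}
\mbox{the odd member of }\{d-1,d\} & \mbox{if $T$ is linear or unitary},\\
d & \mbox{if $T=\PSp_d(q)$ or $\POm_d^-(q)$},\\
d-1 & \mbox{if $T=\Omega_d(q)$ with $d$ odd},\\
d-2 & \mbox{if $T=\POm_d^+(q)$}.
\end{cases}
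$$
Let $r=r_{2e}$ if $T$ is unitary, and $r=r_e$ otherwise. Our conventions on $T$
ensure that $r$ exists. It divides $|T|$, and $Q$ has order $e>d/2$ modulo $r$.
Moreover $r>e$, and $r\geq2d-1$ if $T$ is linear or unitary. Since $M$ is ample, it
contains an element $x$ of order $r$, and $[V,x]$ is irreducible of dimension $e$.

\emph{Class $\C_1$.} In view of (i), assume that $T$ is not linear. If $M$ fixes a
proper non-zero subspace $U$, then $U$ or $U^\perp$ lies in $\cent Vx$, and so
$e<d$. If $T=\Omega_d(q)$ with $d$ odd, then $M$ fixes $[V,x]$ and (iii) holds. If
$T$ is unitary, then $d$ is even and $|M|$ divides $|\GU_{d-1}(q)|$. So $M$ is
excluded by $r_d$ if $4\mid d$, and by $r_{d/2}$ otherwise. If $T=\POm_{2m}^+(q)$,
then $\cent Vx$ is a $2$-space of minus type. Either $M$ fixes one of its points,
and (iv) holds, or $|M|$ divides $|\Or_2^-(q)||\Or_{2m-2}^-(q)|$. In the latter
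case $M$ is excluded by $r_k$, where $k$ is the odd member of $\{m-1,m\}$.

\emph{Classes $\C_2$, $\C_4$, $\C_7$.} Here $|M|$ divides the product of a
factorial $t!$ and some orders $|\GL_a(Q)|$ with $a\leq d/2$. Either $t\leq d/2$,
or $t=d$ and $M$ is monomial. Since $r$ divides $|M|$, we must have $r\leq t=d$.
Hence $T$ is orthogonal and $M$ has type $\Or_1(q)\wr\sy d$ with $p$ odd. Then
$|M|_p^2\leq (d!)_p^2\leq p^{d-1}<p^{d(d-2)/4}\leq|T|_p$.

\emph{Class $\C_6$.} Here $d=s^k$ for a prime $s$, and $|M|$ divides
$s^{2k}|\Sp_{2k}(s)|$, so $r\leq d+1$. Hence $T$ is symplectic or orthogonal, $p$
is odd, $s=2$ and $M\leq2^{2k}.\Or_{2k}^\pm(2)$. If $k=2$, then the odd part of
$|M|$ divides $15$, while $|T|_p\geq p^4$. If $k\geq3$, then the odd part of $|M|$
is less than $2^{k^2}$, and $4^{k^2}<3^{d(d-2)/4}\leq|T|_p$. So $p$ excludes $M$.

\emph{Classes $\C_3$ and $\C_5$, odd degree.} A subfield subgroup of odd degree
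has $|M|_p\leq|T|_p^{1/3}$, and a field extension subgroup of odd degree has
$|M|_p\leq p|T|_p^{1/3}$. In the latter case either $d\geq5$ and $|T|_p\geq p^9$,
or $d=3$ and $|M|_p\leq p$. So $p$ excludes $M$.

\emph{Class $\C_3$, degree $2$.} Write $d=2m$. If $T$ is linear, then $r$ does not
divide $2|\GL_m(q^2)|$. Otherwise $M$ has type $\Sp_m(q^2)$, $\Or_m(q^2)$ or
$\GU_m(q)$. If $m=2$, then (ii) holds, as $r\nmid|\GU_2(q)|$. Suppose that
$m\geq3$. Let $k=3$ if $m=3$, and let $k$ be the odd member of $\{m-2,m-1\}$
otherwise. Then $r_k$ divides $|T|$ and $2k>m$. Apart from powers of $2$ and $p$,
the order formula for $M$ splits into factors $q^j+1$, and factors $q^j-1$ with
$j\leq m$ even. Hence $r_k$ excludes $M$.

\emph{Class $\C_5$, degree $2$.} Here $|M|$ divides $|\GL_d(Q^{1/2})|$. If $T$ is
not linear, then $Q^{1/2}$ has order $2e>d$ modulo $r$, so $r$ excludes $M$. If $T$
is linear, let $k$ be the even member of $\{d-1,d\}$, and take a prime modulo
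which $q^{1/2}$ has order $2k$. Then $-q^{1/2}$ also has order $2k>d$. So this prime
divides $|T|$ but neither $|\GL_d(q^{1/2})|$ nor $|\GU_d(q^{1/2})|$.

\emph{Class $\C_8$.} If $T$ is linear, then the unitary type has just been
excluded, and $r$ excludes the symplectic and orthogonal types because $e$ is odd
and greater than $d/2$. Otherwise $T=\Sp_d(q)$ with $q$ even and
$M=\Or_d^\pm(q)$. As $r$ divides $|M|$, the sign is minus and (iii) holds.
\end{proof}

\section{Factorisations with factors of equal order}\label{sec4}

\begin{proposition}\label{fact}
Let $T=AB$ be a finite simple group, where $A$ and $B$ have the same index $n>1$.
Then $T$ and $n$ are as in Table~$\ref{maintable}$. In rows $1$ and $2$, the
action of $T$ on the cosets of $A$ is $2$-transitive. In rows $3$ and $4$, some
automorphism of $T$ maps $A$ to the stabiliser of a non-singular point,
respectively of a quadratic form of minus type.
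\end{proposition}
\begin{proof}
We have $|T|=n^2|A\cap B|$, so $T$ is non-abelian and $A$, $B$ are ample. Choose
maximal subgroups $M\geq A$ and $N\geq B$. They are ample, and by
Lemma~\ref{position} they are not conjugate.

\emph{Alternating groups.} Let $T=\alt c$. If $c\leq7$, then $n\geq c$ and
$n^2\mid c!/2$ force $c=n=6$, which is row~1. Let $c\geq8$. If $A$ and $B$ fixed
proper non-empty subsets $X$ and $Y$, then some images of $X$ would be comparable
with $Y$ under inclusion and some would not, contrary to Lemma~\ref{position}. So
we may assume that $A$ is transitive. By Bertrand's postulate there is a prime $s$
with $c/2<s\leq c-3$, and $A$, being ample, contains an $s$-cycle. As $s>c/2$, the
group $A$ is primitive. By Jordan's theorem \cite[Theorem~3.3E]{dm}, a primitive
group containing a cycle of prime length at most $c-3$ contains $\alt c$. This is
a contradiction.

\emph{The groups in Lemma~$\ref{small}$.} Case (i) of that lemma is impossible. If
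$T=\mat{12}$, then $n\mid24$, so $|M:A|\leq2$ and $A=M$, which is row~2. If
$T=\Omega_8^+(2)$, then $n\mid2880$. So $|M:A|$ divides $24$ if $M=\Sp_6(2)$, and
divides $3$ if $M=\alt9$. Either way $A=M$, and likewise $B=N$. If $A=\alt9$, then
$A\cap B$ has order $3^3\cdot7$, and so it has a normal Sylow $7$-subgroup. But the
normaliser of such a subgroup in $\alt9$ has order $42$. Hence row~3 holds with
$q=2$.

\emph{The remaining groups.} Now $M$ and $N$ are as in Proposition~\ref{ample}.
Case (i) is impossible by the argument above, with subspaces in place of subsets.
Suppose that (iv) holds with $m\geq5$, so that $M$ and $N$ fix non-singular points
$\langle v\rangle$ and $\langle w\rangle$. The orbit of $v$ consists of all vectors
on which the quadratic form has the same value as on $v$. Some of these are
orthogonal to $w$ and some are not, contrary to Lemma~\ref{position}. For a given
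$T$, each of (ii) and (iii) describes a single conjugacy class
\cite[Propositions~4.1.6, 4.3.10 and~4.8.6]{kl}, so $M$ and $N$ come under these
cases only if both cases apply to $T$. This leaves $\POm_8^+(q)$ with $q\geq3$, and
$\Sp_4(q)$ with $q\geq4$ even. In the latter group a graph automorphism swaps the
two classes \cite[Section~14]{asch}. In both groups $|T:M|$ is the number in
Table~\ref{maintable}, so it remains to show that $A=M$.

Let $T=\POm_8^+(q)$, so that $M\cong\Omega_7(q)$, which is $\Sp_6(q)$ if $q$ is
even. If $A\neq M$, then $A$ is ample in $M$. By Proposition~\ref{ample}, $A$ then
lies in a subgroup of type $\Or_6^-(q)$, and this is excluded by $r_3$.

Let $T=\Sp_4(q)$, so that $M'\cong N'\cong\SL_2(q^2)$ and $|M:M'|=|N:N'|=2$. As
$|T|=q^2(q^2-1)|M'|$ divides $4|A\cap M'|^2$, the order of $M'$ divides
$|A\cap M'|^2$. By Proposition~\ref{ample}, $M'$ has no ample subgroup, so
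$M'\leq A$. Similarly $N'\leq B$. Suppose that $A=M'$, and hence $B=N'$. Then
$A\cap B$ has odd order $q^2+1$, so it is cyclic by Dickson's theorem. It is normal
in $M\cap N$, which has order $4(q^2+1)$, and the quotient embeds in
$M/M'\times N/N'$. Hence a Klein four-group normalises the subgroup $R$ of order
$r_4$ in $A\cap B$, and so some involution centralises $R$. But $R$ is irreducible
on $\F_q^4$, so its centraliser in $\GL_4(q)$ is $\F_{q^4}^*$, which has odd order.
Therefore $A=M$.
\end{proof}

\section{Transitive simple subgroups in product action}\label{sec5}

Let $T$, $A$ and $B$ be as in Proposition~\ref{fact}, and put $C=A\cap B$. Since
$|C|=|T|/n^2$, the order of $C$ in rows $1$ to $4$ is, respectively,
\begin{equation}\label{orders}
10,\qquad 660,\qquad q^6(q^2-1)(q^6-1),\qquad 4(q^2+1).
\end{equation}

\begin{lemma}\label{fix}
The group $C$ fixes exactly one coset of $A$, and exactly one coset of $B$.
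\end{lemma}
\begin{proof}
By symmetry it suffices to treat $A$, and we may apply an automorphism of $T$ to
the pair $(A,B)$. Suppose that $C$ fixes a second coset of $A$.

In rows 1 and 2, the $A$-orbit of this coset has length $n-1$, and this length
must divide $|A:C|=n$. This is absurd.

In row 4, $C$ preserves two quadratic forms that polarise to the symplectic form.
Their difference is the square of a non-zero linear form, which is also
$C$-invariant. But by \eqref{orders}, $C$ contains an element of order $r_4$, and
such an element is irreducible.

In row 3, $C$ fixes two non-singular points of the natural module $V$. Let $U$ be
their span. By \eqref{orders}, $C$ contains an element $x$ of order $r_3$, and $x$
centralises $U$ because $r_3\nmid q-1$. As $r_3$ divides neither $|\Or_3(q)|$ nor
$|\Or_6^-(q)|$, the space $[V,x]$ has dimension $6$ and plus type. So $U=\cent Vx$
has plus type. If $q=2$, then such a $2$-space has only one non-singular point. If
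$q>2$, then $C$ also contains an element $y$ of order $r_6$, and $U=\cent Vy$ has
minus type. Both cases are contradictory.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Identify $\Omega$ with $\Gamma^\ell$, and let $n$, $\omega$ and
$K_1,\ldots,K_\ell$ be as in Lemma~\ref{reduce}. Proposition~\ref{fact}, applied to
$T=K_1K_2$, shows that $T$ and $n$ are as in Table~\ref{maintable}.

Suppose that $\ell\geq3$. Then $n^3$ divides $|T|$, so $n$ divides the relevant
number in \eqref{orders}. This fails in row~1. It fails in rows~3 and~4 too, as the
divisors $r_4$ and $q^2-1$ of $n$ show. In row~2, the $K_i$ are pairwise
non-conjugate by Lemma~\ref{position}, whereas $\mat{12}$ has only two classes of
subgroups of index $12$. Hence $\ell=2$.

Now $T_\omega=K_1\cap K_2$, and by Lemma~\ref{fix} this group fixes no element of
$\Omega$ other than $\omega$. A permutation that centralises $T$ preserves the set
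of fixed points of $T_\omega$. It therefore fixes $\omega$, and so it is trivial,
as $T$ is transitive. Thus $\cent{\Sym\Omega}T=1$, and $\norm{\Sym\Omega}T$ is
almost simple with socle $T$.
\end{proof}

For Theorem~\ref{second}, note that $T\leq G\leq\norm{\Sym\Omega}T$. Hence $G$ is
almost simple, and each of its non-trivial normal subgroups contains the
transitive group $T$.

\end{document}
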